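# The time cost of dual-probe decoherence microscopy: characterising a two-level defect at any decoherence strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long probe qubits must interact with an environmental two-level system (TLS) to measure its frequency, its couplings, its relaxation rate $\Gamma_1$ and its pure dephasing rate $\Gamma_\varphi$. For coupling $g$ and TLS linewidth $\Gamma_2$, the optimal time at fixed relative accuracy is of order $(1/\Gamma_1+1/\Gamma_\varphi)(1+\Gamma_1\Gamma_2/g^2)^2$, uniformly in the coupling and the rates. Two frequency-tunable probes attain this time, even when decoherence suppresses all oscillations. No use of entanglement, feedback or error correction improves it by more than a constant factor. At weak coupling the optimal time grows as $g^{-4}$, whereas swap spectroscopy with one probe needs a time of order at least $g^{-6}$.

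## 1. Introduction

A qubit held near a sample records information about the defects that decohere it [1]. The simplest such defect is a two-level system (TLS) that exchanges energy with the qubit and is itself damped by a bath. To characterise it, one needs its frequency, its coupling to the probe and its two decoherence rates.

Jeske, Cole, Müller, Marthaler and Schön [2] studied this problem with two probe qubits. They showed that every TLS parameter can be read from the Fourier peaks of one probe's population when the coupling greatly exceeds the decoherence rates. Under strong decoherence the peaks disappear, and their method gives only the position of the defect. They did not consider the measurement time.

Strongly coupled defects are now routinely characterised with swap pulses [3, 4]. Adaptive swap spectroscopy has been studied numerically for both coherent and incoherent defects [5, 6]. Long-lived incoherent defects can be described by rate equations [7] and detected through the energy they return to a qubit [8]. Their lifetimes have been measured by pump–probe sequences [9]. These methods give access to defects beyond the regime of [2], but they do not establish the minimal cost of a complete characterisation.

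General bounds from quantum metrology do not settle this question either. Markovian bounds [10, 11] can be applied to the probes and the TLS together, but they then treat the TLS as measurable. Bounds for a hidden environment take the form of semidefinite programs for given parameter values and control times [12, 13], or of criteria for the scaling with time [14]. We are not aware of an earlier bound that gives the correct dependence on the coupling and the rates.

Here we prove matching upper and lower bounds. Section 2 defines the model and states the result. Section 3 shows that relaxation and dephasing can be told apart only at fourth order in the coupling, and turns this fact into a limit on all measurement strategies. Section 4 gives a dual-probe protocol that reaches the limit at every decoherence strength. Section 5 discusses experimental requirements. The longer proofs are in the appendices.

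## 2. Model and methods

We use the Lindblad form of the zero-temperature model of [2]. In the frame of the probes,

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\Gamma_1\mathcal D[\sigma^-]\rho+\kappa\,\mathcal D[n]\rho,
\qquad
H=\Delta n+A(t)\sigma^++A^\dagger(t)\sigma^- . \tag{1}
$$

Here $\sigma^\pm$ and $n=\sigma^+\sigma^-$ act on the TLS, and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. For two probes with lowering operators $s_j$,

$$
A(t)=a_1\lambda_1(t)s_1+a_2\lambda_2(t)s_2 .
$$

In the notation of [2], $a_j=2g_j$, $\Delta=2\delta$ and $\kappa=4\Gamma_\varphi$.

The known factors $\lambda_j(t)$ describe frequency control. Shifting the frequency of a probe rotates the phase of $\lambda_j$, and fast modulation averages it to any value with $|\lambda_j|\le1$. We treat this control as ideal. As in [2], the probes have no intrinsic decoherence.

The coupling operator obeys $\|A\|\le a:=(a_1^2+a_2^2)^{1/2}=2g$. We define

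$$
\Gamma_2=\frac{\Gamma_1+\kappa}{2},\qquad z=\Gamma_2+i\Delta,\qquad
\frac1\mu=\frac1{\Gamma_1}+\frac1\kappa,\qquad C=\frac{a^2}{\Gamma_1\Gamma_2},
$$

and

$$
T_0=\frac1\mu\Big(1+\frac1C\Big)^2,\qquad
\Lambda=\frac{\Gamma_2}{\mu}\sqrt{1+\frac{\Gamma_1}{\kappa}} . \tag{2}
$$

The number $C$ is the cooperativity. The number $\Lambda\ge2$ depends only on the ratio $\Gamma_1/\kappa$. Throughout, $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants only.

**The task.** Each of $a_1,a_2,\Gamma_1,\kappa$ lies within a factor of two of a known positive nominal value. The two couplings have the same nominal value. Nominal quantities carry a bar, and the detuning satisfies $|\Delta|\le\bar\Gamma_2/2$.

A procedure is *$\varepsilon$-accurate* if, everywhere in this range and with probability at least $9/10$, it returns $a_1,a_2,\Gamma_1,\kappa$ to relative error $\varepsilon$ and $\Delta$ to error $\varepsilon\Gamma_2$. Its cost is the total evolution time $T$.

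**The strategies.** We compare three classes.

- A *general strategy* uses any finite-dimensional apparatus containing the probes, with arbitrary parameter-independent control. In the interaction picture of the control it is described by (1), with an arbitrary $A(t)$ of norm at most $a$. Measurements can be deferred to the end, so this covers feedback and error correction. The TLS starts in its ground state and may be reset to it free of charge at prescribed times.
- A *strategy made of runs* measures the whole apparatus at the end of each run and starts the next with the TLS in its ground state. Later runs may depend on earlier outcomes.
- *Single-probe swap spectroscopy* is made of runs with one qubit. Its initial state, its frequency modulation and its final measurement are arbitrary.

**Theorem.** *Let $0<\varepsilon\le1/4$, and evaluate the right-hand sides below at the nominal values.*

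*(a) The dual-probe protocol of section 4 is $\varepsilon$-accurate. Its runs have length $\lesssim T_0$, and its total time is*
$$T\lesssim T_0/\varepsilon^2 .$$

*(b) Every $\varepsilon$-accurate general strategy has*
$$T\gtrsim T_0\max\Big\{\frac1\varepsilon,\ \frac1{\Lambda\varepsilon^2}\Big\}.$$
*Every $\varepsilon$-accurate strategy made of runs of length at most $t_r$ has*
$$T\gtrsim \frac{T_0}{\varepsilon^2(1+t_r/T_0)} .$$

*(c) If $C\le1/64$ throughout the range, $\varepsilon$-accurate single-probe swap spectroscopy has*
$$T\gtrsim\frac{1+\Gamma_1/\kappa}{C}\,\frac{T_0}{\varepsilon^2}.$$

*Parts (b) and (c) hold even when $a_1,a_2,\Delta$ and $\Gamma_2$ are known exactly.*

At fixed accuracy, $T_0$ is therefore the optimal time for all couplings and rates. The full law $T_0/\varepsilon^2$ is optimal among all strategies when $\Gamma_1/\kappa$ is fixed. It is also optimal, uniformly in that ratio, among strategies whose runs last $O(T_0)$.

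## 3. Dynamics

The hardest parameter change to detect replaces relaxation by dephasing at constant linewidth:

$$
\kappa\to\kappa+h,\qquad \Gamma_1\to\Gamma_1-h . \tag{3}
$$

A prime denotes $\partial_h$ at $h=0$. For outcome probabilities $p_x$, the Fisher information is $F=\sum_x p_x'^2/p_x$.

### 3.1 A single qubit coupled to a TLS

Suppose that one probe is coupled, with strength $a\lambda(t)$, and that at most one excitation is present. Between quantum jumps, the amplitudes for the excitation to be in the probe or in the TLS obey

$$
\dot\alpha=-ia\lambda^*\beta,\qquad \dot\beta=-z\beta-ia\lambda\alpha . \tag{4}
$$

Jumps do not feed the coherence between the zero- and one-excitation sectors. The probe coherence is therefore multiplied by the solution $\alpha(t)$ with $\alpha(0)=1$ and $\beta(0)=0$. This factor is unchanged by (3).

The probe population $P$, the TLS population $y$ and their mutual coherence $w$ obey

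$$
\dot P=-I,\quad \dot y=-\Gamma_1y+I,\quad \dot w=-zw-ia\lambda(P-y),\quad I=2\,\mathrm{Im}(a\lambda w^*). \tag{5}
$$

The population $P$ does depend on $h$, but only as a small correction to the ordinary decay of the probe. Appendix A shows that a single-probe run of length $T$ has

$$
F\le 64\,C^3T/\Gamma_1\qquad(C\le1/64). \tag{6}
$$

### 3.2 An arbitrary apparatus coupled to a TLS

We write operators as $2\times2$ blocks in the ground and excited states of the TLS, for example $\rho_{eg}=\langle e|\rho|g\rangle$. Each block acts on the apparatus. Equation (1) gives

$$
\begin{aligned}
\dot\rho_{eg}&=-z\rho_{eg}-i(A\rho_{gg}-\rho_{ee}A),\\
\dot\rho_{ee}&=-\Gamma_1\rho_{ee}-i(A\rho_{ge}-\rho_{eg}A^\dagger).
\end{aligned}
$$

The source in the first line has trace norm at most $a$, so $\|\rho_{eg}\|_1\le a/\Gamma_2$. The second line then gives

$$
p_e:=\mathrm{tr}\,\rho_{ee}\le2C . \tag{7}
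$$

Now let $X$ be a Hermitian observable of the apparatus at time $T$, and evolve it backwards by $-\dot X=\mathcal L^\dagger X$. The difference $D=X_{ee}-X_{gg}$ measures how much the final result depends on the TLS state at time $t$. We have

$$
\begin{aligned}
-\dot X_{eg}&=-z^*X_{eg}+i(AX_{gg}-X_{ee}A),\\
-\dot D&=-\Gamma_1D+M,\qquad M=i\big(\{A,X_{ge}\}-\{A^\dagger,X_{eg}\}\big),
\end{aligned} \tag{8}
$$

with $X_{eg}(T)=D(T)=0$. Backward evolution does not increase the operator norm. For $\|X\|\le1$ it follows that $\|X_{eg}\|\le2a/\Gamma_2$, and hence

$$
\|D\|\le8C . \tag{9}
$$

A reset sets $\rho_{eg},\rho_{ee}$ to zero going forwards and $X_{eg},D$ to zero going backwards. It therefore preserves both bounds.

The change (3) adds $h(n\rho n-\sigma^-\rho\sigma^+)$ to $\mathcal L\rho$. Equivalently, it adds $hD\otimes n$ to $\mathcal L^\dagger X$. Thus

$$
\langle X\rangle'=\int_0^T\mathrm{tr}(D\rho_{ee})\,dt,\qquad |\langle X\rangle'|\le16\,C^2T\,\|X\| . \tag{10}
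$$

This explains the factor $C^{-2}$ in $T_0$. Exciting the TLS costs one factor of $C$, and finding out whether it is still excited costs another.

### 3.3 Bounds on the Fisher information

Equation (10) alone does not bound $F$, because rare outcomes can be very informative. Appendices B and C prove that every general strategy satisfies

$$
\mu^2F\le512\,\mu C^2T\,(1+16\mu C^2T)\qquad(C\le1/8), \tag{11}
$$

$$
\mu^2F\le\mu T\min\{1,2C\}, \tag{12}
$$

$$
\mu^2F\le64\,\Lambda\,\mu C^2T . \tag{13}
$$

Bound (12) is of the known Markovian type [10, 11] and would hold even if the TLS could be measured. Bounds (11) and (13) use the fact that the TLS is hidden, and they gain the second factor of $C$.

We use (12) for $C>1/8$, and (11) and (13) otherwise. For all parameters this gives

$$
\mu^2F\lesssim\frac T{T_0}\,\min\Big\{1+\frac T{T_0},\ \Lambda\Big\}. \tag{14}
$$

### 3.4 The minimal measurement time

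Let $\gamma=\min\{\bar\Gamma_1,\bar\kappa\}$. Starting at the nominal point, follow (3) over $|h|\le2\varepsilon\gamma$. This segment lies in the allowed range. On it $\mu\ge\gamma/4$, and $T_0$, $C$ and $\Lambda$ vary by bounded factors.

At the two endpoints the nominally smaller rate equals $\gamma(1\pm2\varepsilon)$. An $\varepsilon$-accurate estimate distinguishes these values, so the two outcome distributions have total variation distance at least $4/5$.

By the Cauchy–Schwarz inequality, $\sum_x|p_x'|\le\sqrt F$. The distance is therefore at most $\frac12\int\sqrt F\,dh$. At some point of the segment we must have

$$
\mu^2F\ge\frac1{100\,\varepsilon^2}. \tag{15}
$$

Together with (14), this proves the first claim of part (b).

For a strategy made of runs, the total Fisher information is the sum of the expected conditional informations of the runs. Applying (14) to each run gives $\mu^2F\lesssim(T/T_0)(1+t_r/T_0)$, which proves the second claim.

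Applying (6) to each run instead gives $T\gtrsim\Gamma_1/(\mu^2C^3\varepsilon^2)$. Since $T_0\asymp1/(\mu C^2)$ in this regime, part (c) follows.

## 4. Probing a TLS with two qubits: parameter extraction

We now prove part (a). Fix a sufficiently small absolute constant $c_0$. If $\bar C>c_0$, we reduce both couplings by a known factor until $\bar C=c_0$. This increases $T_0$ by at most the constant factor $(1+1/c_0)^2$. It is therefore enough to treat $\bar C\le c_0$, where $T_0\asymp1/(\mu C^2)$.

Choose units with $\bar\Gamma_2=1$, and let $b$ be the nominal value of each coupling. Then

$$
b^2\le c_0,\qquad \tfrac12\le\mathrm{Re}\,z\le2,\qquad |\mathrm{Im}\,z|\le\tfrac12 .
$$

The protocol uses a fixed number of settings. By Chebyshev's inequality, $N$ runs determine a probability $p$ to relative error $O((Np)^{-1/2})$. We choose the constants so that all these estimates hold together with probability at least $9/10$. It suffices to obtain errors $O(\varepsilon)$ for small $\varepsilon$, since $\varepsilon$ can then be rescaled by a constant.

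### 4.1 Couplings, frequency and linewidth

Couple only probe $j$, and prepare it in an equal superposition of its two levels. Apply $\lambda_j=e^{i\omega t}$, with $\omega=0$ or $1$, for a time $t_1=1/(8b^2)$. The two transverse spin components of the probe give the amplitude in (4):

$$
\alpha_\omega=\frac{r_fe^{r_st_1}-r_se^{r_ft_1}}{r_f-r_s}.
$$

Here $r_s$ and $r_f$ are the small and large roots of $r^2+(z+i\omega)r+a_j^2=0$. Put $\zeta=a_j^2t_1\in[\frac1{32},\frac12]$. Since $r_s=-a_j^2/(z+i\omega)+O(b^4)$ and $\mathrm{Re}\,r_f<0$,

$$
\alpha_\omega=e^{-\zeta/(z+i\omega)}+O(b^2). \tag{16}
$$

The remainder is analytic in $(\zeta,z)$, and its bound holds on a fixed complex neighbourhood of their range. By Cauchy's estimate, its gradient is also $O(b^2)$.

The leading term has a smooth inverse. With $v_\omega=-1/\ln\alpha_\omega$, the inverse is

$$
\zeta=\frac{i}{v_1-v_0},\qquad z=\zeta v_0 .
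$$

The logarithm is unambiguous because $|\zeta/(z+i\omega)|\le1$. On the compact convex parameter range, the distance between two leading-order signals is thus at least a constant times the distance between their parameters. For small $c_0$, the gradient bound shows that the exact signals have the same property.

A best fit of the exact formula, taken within the allowed range, therefore has error $O(N^{-1/2})$. We take $N\asymp\varepsilon_1^{-2}$ with

$$
\varepsilon_1=\varepsilon\sqrt{\bar\mu/\bar\Gamma_1}\le\varepsilon .
$$

This determines $\theta=(\ln a_1,\ln a_2,z)$ to $O(\varepsilon_1)$. It takes time $Nt_1\asymp1/(\mu C\varepsilon^2)\lesssim T_0/\varepsilon^2$.

### 4.2 Relaxation rate

This step is the write–wait–read sequence of [3, 9], with the second probe as the reader. Put $\tau=1/\bar\Gamma_1$.

1. Excite qubit 1, couple it for a time $\tau$, and decouple it.
2. Wait for a time $u$.
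3. Couple the unexcited qubit 2 for a time $\tau$, and measure it.

The probability of finding qubit 2 excited is exactly

$$
P_2(u)=WR\,e^{-\Gamma_1u}.
$$

Here $W$ is the probability of transfer from qubit 1 to the TLS, and $R$ that of transfer from the TLS to qubit 2. Both cancel in

$$
\Gamma_1=\frac1\tau\ln\frac{P_2(0)}{P_2(\tau)} . \tag{17}
$$

It remains to bound the size of the signal. With $\lambda_j=1$, equation (5) gives

$$
I(t)=2a_j^2\int_0^t\mathrm{Re}\big[e^{-z(t-s)}\big]\,(P-y)(s)\,ds,\qquad |I|\le2C\Gamma_1 .
$$

Consequently $P-y=1+O(C)$ during writing. During reading from an excited TLS, $P-y=-e^{-\Gamma_1t}+O(C)$. Substituting these expressions back, we find that $W$ (for $j=1$) and $R$ (for $j=2$) both have the form

$$
2a_j^2\int_0^\tau e^{-\Gamma_1(\tau-t)}k(t)\,dt+O(C^2),\qquad
k(t)=\int_0^te^{-\Gamma_2s}\cos\Delta s\;ds .
$$

Because $|\Delta|\le\Gamma_2$, we have $k(t)\ge\frac16\min\{t,1/\Gamma_2\}$. For $t\le1/\Gamma_2$ this holds because the integrand is at least $e^{-1}\cos1$. For larger $t$ it follows from $k\ge\Gamma_2/|z|^2-e^{-1}/|z|$.

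Since $\tau\ge\frac12$ and $\Gamma_1\tau\le2$, we obtain $W,R\gtrsim C$ for small $c_0$. Hence $O(1/(C^2\varepsilon^2))$ runs determine $\Gamma_1$ to relative error $O(\varepsilon)$. They take time $O(1/(\Gamma_1C^2\varepsilon^2))\lesssim T_0/\varepsilon^2$.

### 4.3 Dephasing rate

If $\bar\kappa\ge\bar\Gamma_1$, the difference $\kappa=2\Gamma_2-\Gamma_1$ already has relative error $O(\varepsilon)$.

Suppose instead that $\bar\kappa<\bar\Gamma_1$. Then $\Gamma_1\asymp1$, $b^2\asymp C$ and $\mu\asymp\kappa$. Subtracting the two large rates would lose accuracy. We therefore arrange a signal that vanishes in the absence of dephasing. Such null measurements are a familiar tool in quantum sensing [15].

Excite qubit 1 and couple it with $\lambda_1=1$ for a time $\frac12$. Wait for a time $u$, and couple it again with $\lambda_1=e^{i\phi}/4$ for a time $\frac12$. Then decouple it and read the TLS with qubit 2 as before.

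Let $\alpha,\beta,\chi$ be the probe-to-probe, probe-to-TLS and TLS-to-TLS amplitudes of (4) for the first pulse. Let tildes denote the same amplitudes for $\lambda_1=\frac14$. If no jump occurs, the TLS amplitude before reading is

$$
\beta_0=e^{i\phi}\tilde\beta\alpha+\tilde\chi\,e^{-zu}\beta .
$$

It vanishes when

$$
e^{-zu-i\phi}=-\frac{\tilde\beta\alpha}{\tilde\chi\beta}=-\frac{e^{z/2}}4\big(1+O(b^2)\big). \tag{18}
$$

The modulus of this equation fixes $u$, which lies in $[\frac1{10},3]$ for small $c_0$. The phase then fixes $\phi$. We choose these two settings using the estimate $\hat\theta$ from section 4.1.

Expanding in the number of dephasing jumps gives the detection probability

$$
P_3=R\,\big(|\beta_0|^2+\kappa Y\big). \tag{19}
$$

The term $\kappa Y$ collects the histories with at least one dephasing jump before reading. Histories with a relaxation jump contribute nothing. At fixed $\theta$, both $R$ and $Y$ are power series in $\kappa$ with non-negative coefficients.

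We need three estimates.

- Keeping only histories with a single jump, during the wait, gives $Y\ge u|\beta\tilde\chi|^2e^{-2\Gamma_2u}\gtrsim b^2$. Keeping only jump-free reading gives $R\gtrsim b^2$.
- The functions $Y/a_1^2$ and $R/a_2^2$ are smooth on the compact range of parameters and settings, including $a_j=0$ and $\kappa=0$. They are bounded below, so $|\nabla_\theta\ln(RY)|\lesssim1$.
- The function $\beta_0/a_1$ is smooth and vanishes at $\hat\theta$. Hence $|\beta_0|^2\lesssim b^2\varepsilon_1^2\asymp b^2\kappa\varepsilon^2$.

Define $S(\kappa)=\kappa RY$, with $\theta$ replaced by $\hat\theta$. The three estimates give

$$
P_3=S(\kappa)\big(1+O(\varepsilon)\big),\qquad P_3\gtrsim\kappa C^2 .
$$

We measure $P_3$ to relative error $O(\varepsilon)$ and solve $S(\hat\kappa)=\hat P_3$. Since $S(\kappa)/\kappa$ is non-decreasing,

$$
|\ln(\hat\kappa/\kappa)|\le|\ln(\hat P_3/S(\kappa))|=O(\varepsilon).
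$$

This takes $O(1/(\kappa C^2\varepsilon^2))$ runs of length $O(1)$, which is a total time $O(T_0/\varepsilon^2)$. Every run in the three steps lasts $O(T_0)$. This completes the proof of part (a).

## 5. Experimental realisations

The protocol needs two tunable qubits coupled to one defect, but no gate between the qubits. A defect shared by two tunable transmons has recently been observed [16].

The cost changes character at $C\approx1$, which can lie far from the oscillation threshold of [2]. For $\Gamma_1\Gamma_2\ll a^2\ll\Gamma_2^2$ the dynamics is overdamped, and yet $T_0\approx1/\Gamma_1$. By (12), even direct access to the TLS would save only a constant factor there.

At weak coupling, the distance law $g\propto d^{-2}$ used in [2] gives an optimal time proportional to $d^8$. Single-probe swap spectroscopy needs a time growing at least as $d^{12}$. The second probe helps because it starts empty, so returning excitations are counted against no background. A single probe that can be reset in the middle of a run, much faster than the TLS decays, could play both roles. Part (c) does not cover such a probe.

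The protocol uses $O(\Gamma_1T_0/\varepsilon^2)$ runs. Allowing $k$ TLS lifetimes between runs therefore multiplies the time bound by $O(1+k)$.

The lower bounds remain valid for imperfect probes, while the upper bound assumes ideal ones. In practice, section 4.1 requires probe coherence over a time of order $\Gamma_2/a^2$. Sections 4.2 and 4.3 require false-count probabilities below their signals, which are of order $C^2$ and $C^2\kappa/\Gamma_1$.

## 6. Conclusion

Two probes can determine every parameter of a TLS at any decoherence strength. At fixed accuracy they need a time of order $T_0$, and no quantum strategy is faster by more than a constant factor. At weak coupling they are faster than single-probe swap spectroscopy by a factor of order at least $1/C$.

One joint limit remains open. Suppose that the two rates are very unequal, that $\varepsilon\to0$, and that the apparatus stays coherent for much longer than $T_0$. Our upper and lower bounds then differ by a factor of order at most $\min\{\Lambda,1/\varepsilon\}$. We have not determined whether error correction can gain any of this factor. By (13), it cannot change the powers $g^{-4}$ and $\varepsilon^{-2}$.

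## Appendix A. Fisher information of a single probe

We prove (6), first for an initially excited probe. In (5), put $\xi=w/P$, $\eta=y/P$, $J=I/P$ and $\ell=-\ln P=\int J\,dt$. Then

$$
\dot\xi=-(z-J)\xi-ia\lambda(1-\eta),\qquad \dot\eta=-\Gamma_1\eta+J(1+\eta),\qquad |J|\le2a|\xi| .
$$

As long as $|\xi|\le2a/\Gamma_2$ and $\eta\le1$, we have

$$
|J|\le4C\Gamma_1\le\Gamma_1/16\le\Gamma_2/8 .
$$

The equations then give the stricter bounds $|\xi|\le8a/(7\Gamma_2)$ and $\eta\le\frac18$. By continuity these bounds hold at all times, and $P$ stays positive.

Differentiate with respect to $h$:

$$
\begin{aligned}
\dot\xi'&=-(z-J)\xi'+ia\lambda\eta'+J'\xi,\\
\dot\eta'&=\eta-(\Gamma_1-J)\eta'+J'(1+\eta).
\end{aligned}
$$

We use $|J'|\le2a|\xi'|$ and integrate the resulting inequalities for $|\xi'|$ and $|\eta'|$ over $[0,T]$. This gives

$$
\tfrac34\Gamma_2\!\int|\xi'|\le a\!\int|\eta'|,\qquad
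\tfrac{15}{16}\Gamma_1\!\int|\eta'|\le\int\eta+\tfrac94a\!\int|\xi'| .
$$

Since $C\le1/64$, it follows that $\Gamma_1\int|\eta'|\le\frac{64}{57}\int\eta$. Hence $|\ell'|\le2a\int|\xi'|\le3C\int\eta$.

The total excitation $P+y$ decays only through the TLS, so

$$
\ell\ge-\ln(P+y)=\Gamma_1\!\int\frac{\eta}{1+\eta}\ge\tfrac89\Gamma_1\!\int\eta .
$$

Thus $|\ell'|\le4C\ell/\Gamma_1$. Using also $\ell\le4C\Gamma_1T$, we obtain

$$
\frac{P'^2}{P(1-P)}=\frac{\ell'^2}{e^\ell-1}\le\frac{16C^2\ell}{\Gamma_1^2}\le\frac{64C^3T}{\Gamma_1}.
$$

Now take any pure initial state, with excitation probability $q$. The final state has population $qP$ and squared coherence $q(1-q)|\alpha|^2$, where $|\alpha|^2\le P$ and $\alpha'=0$. Its Bloch vector $\mathbf r$ satisfies

$$
\mathbf r'=2qP'\,\mathbf e_z,\qquad 1-|\mathbf r|^2\ge4q^2P(1-P).
$$

The Fisher information of any measurement on a mixed qubit state is at most $|\mathbf r'|^2+(\mathbf r\cdot\mathbf r')^2/(1-|\mathbf r|^2)$ [17]. This is at most

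$$
\frac{|\mathbf r'|^2}{1-|\mathbf r|^2}\le\frac{P'^2}{P(1-P)} .
$$

If $q=0$ or $P=1$, then $\mathbf r'=0$ and $F=0$. Mixed initial states follow by convexity of $F$.

## Appendix B. Fisher information from the positivity of probabilities

We prove (11). Expand the backward observable as $\sum_kh^kX^{(k)}(t)$, with final value of norm at most one. Let $N_k=\sup_t\|D^{(k)}(t)\|$. By (9), $N_0\le8C$.

For $k\ge1$,

$$
-\dot X^{(k)}=\mathcal L^\dagger X^{(k)}+D^{(k-1)}\otimes n,\qquad X^{(k)}(T)=0 .
$$

Start an evolution at time $s$, with the TLS in its ground state and the apparatus in any state. The expectation of $X^{(k)}(s)$ in this state is $\int_s^T\mathrm{tr}(D^{(k-1)}\rho_{ee})\,dt$. By (7) and Hermiticity,

$$
\|X^{(k)}_{gg}\|\le2CT\,N_{k-1}.
$$

The blocks of $X^{(k)}$ obey (8), with the additional source $D^{(k-1)}$ in the second line. Therefore

$$
\|X^{(k)}_{eg}\|\le\frac a{\Gamma_2}\big(4CTN_{k-1}+N_k\big),\qquad
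N_k\le\frac{N_{k-1}}{\Gamma_1}+4C\big(4CTN_{k-1}+N_k\big).
$$

For $C\le\frac18$ this gives $N_k\le QN_{k-1}$, where $Q=2/\mu+32C^2T$.

Write $p_x(h)=\sum_kp_x^{(k)}h^k$. For each $k$, choose the observable that assigns the value $\mathrm{sign}\,p_x^{(k)}$ to outcome $x$. We obtain

$$
\sum_x|p_x^{(k)}|\le16C^2T\,Q^{k-1}\qquad(k\ge1).
$$

Put $r=1/(2Q)$ and $B_x=\sum_{k\ge1}|p_x^{(k)}|r^k$. Then $\sum_xB_x\le32C^2Tr$.

The last step is a form of Glaeser's inequality for non-negative functions [18]. Since $r\le\mu/4$, both rates stay positive for $|h|\le r$. For these $h$,

$$
0\le p_x(h)\le p_x+p_x'h+B_xh^2/r^2 .
$$

Outcomes with $B_x=0$ do not contribute to $F$. For the others take $h=-p_x'r^2/(2B_x)$, which has modulus at most $r/2$. This gives $p_x'^2\le4B_xp_x/r^2$. Summing over outcomes,

$$
F\le128\,C^2T/r=256\,C^2TQ,
$$

which is (11).

## Appendix C. Fisher information at arbitrarily long times

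We prove (12) and (13). Enlarge the apparatus so that the final measurement is projective, and let $X$ take the value $p_x'/p_x$ on outcome $x$. With $X$ held fixed, $\langle X^2\rangle=\langle X\rangle'=F$.

**The variance.** Lindblad's dissipation identity [19] gives

$$
\frac d{dt}\mathrm{tr}(X^2\rho)=\sum_L\mathrm{tr}\big(\rho\,[L,X]^\dagger[L,X]\big),
\qquad L\in\{\sqrt{\Gamma_1}\,\sigma^-,\ \sqrt\kappa\,n\}.
$$

A reset cannot decrease $\mathrm{tr}(X^2\rho)$, because $(X^2)_{gg}\ge X_{gg}^2$.

Unravel (1) into normalised quantum-jump trajectories [20]. We write $\rho=\mathbb E|\psi\rangle\langle\psi|$ and $\psi=\psi_g|g\rangle+\psi_e|e\rangle$. Then

$$
\begin{aligned}
[\sigma^-,X]\psi&=(X_{eg}\psi_g+D\psi_e)|g\rangle-X_{eg}\psi_e|e\rangle,\\
[n,X]\psi&=X_{eg}\psi_g|e\rangle-X_{ge}\psi_e|g\rangle .
\end{aligned}
$$

Any two vectors satisfy $\Gamma_1\|u+v\|^2+\kappa\|u\|^2\ge\mu\|v\|^2$. Integrating the dissipation identity therefore gives

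$$
F\ge\int_0^T\mathbb E\Big[\mu\|D\psi_e\|^2+\Gamma_1\|X_{eg}\psi_e\|^2+\kappa\|X_{ge}\psi_e\|^2\Big]dt . \tag{C.1}
$$

By (10), $F=\int\mathbb E\langle\psi_e,D\psi_e\rangle\,dt$. The Cauchy–Schwarz inequality and (C.1) yield $F\le\mu^{-1}\int p_e\,dt$. This proves (12).

**A weight on the trajectories.** To gain the second factor of $C$, we integrate (10) by parts. Put $\nu=\sqrt{\Gamma_1\kappa/8}$. Attach to each trajectory a number $f\ge0$, initially zero, with the following rules.

- Between jumps, $\dot f=-\nu f$.
- At a dephasing jump, $f\to f+(1+\nu f)/\kappa$.
- At a relaxation jump or a reset, $f\to0$.

The total jump rate is at most $2\Gamma_2$, so all moments of $f$ are finite. The rules are chosen so that $\nu$ cancels from the excited block of $\Omega=\mathbb E[f|\psi\rangle\langle\psi|]$:

$$
\begin{aligned}
\dot\Omega_{ee}&=-(2\Gamma_2+\nu)\Omega_{ee}+(\kappa+\nu)\Omega_{ee}+\rho_{ee}-i(A\Omega_{ge}-\Omega_{eg}A^\dagger)\\
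&=\rho_{ee}-\Gamma_1\Omega_{ee}-i(A\Omega_{ge}-\Omega_{eg}A^\dagger).
\end{aligned}
$$

By (8), $\dot D=\Gamma_1D-M$. The terms containing $\Gamma_1$ thus cancel in the time derivative of $\mathrm{tr}(D\Omega_{ee})$. This trace vanishes at $t=0$, at $t=T$ and on both sides of each reset. Equation (10) becomes

$$
F=\int_0^T\Big[\mathrm{tr}(M\Omega_{ee})+i\,\mathrm{tr}\big(D(A\Omega_{ge}-\Omega_{eg}A^\dagger)\big)\Big]dt .
$$

Every term now contains the coupling, and

$$
F\le2a\int_0^T\mathbb E\,f\Big[\|\psi_e\|\big(\|X_{eg}\psi_e\|+\|X_{ge}\psi_e\|\big)+\|\psi_g\|\,\|D\psi_e\|\Big]dt .
$$

Apply the Cauchy–Schwarz inequality with the weights in (C.1). Since $\|\psi_e\|^2(1/\Gamma_1+1/\kappa)+\|\psi_g\|^2/\mu=1/\mu$, we find

$$
F\le\frac{4a^2}\mu\int_0^T\mathbb E f^2\,dt . \tag{C.2}
$$

**The second moment of the weight.** Let $m_g=\mathbb E[f^2\|\psi_g\|^2]$ and $m_e=\mathbb E[f^2\|\psi_e\|^2]$, so that $m=m_g+m_e=\mathbb Ef^2$. The rules for $f$ give

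$$
\dot m=-2\nu m_g+\mathbb E\,\|\psi_e\|^2\Big[2f+\frac{(1+\nu f)^2}\kappa-\Gamma_1f^2\Big].
$$

We use the two inequalities

$$
2f\le\frac{\Gamma_1f^2}4+\frac4{\Gamma_1},\qquad
\frac{(1+\nu f)^2}\kappa\le\frac{\Gamma_1f^2}4+\frac2\kappa .
$$

Together with (7), they yield

$$
\dot m\le-2\nu m_g-\frac{\Gamma_1}2m_e+\frac{4p_e}\mu
\le-\frac{\Gamma_1\,m}{2\sqrt{1+\Gamma_1/\kappa}}+\frac{8C}\mu .
$$

Resets only decrease $m$. Hence

$$
\int_0^Tm\,dt\le\frac{16\,CT\sqrt{1+\Gamma_1/\kappa}}{\mu\Gamma_1}.
$$

Inserting this into (C.2), with $a^2=C\Gamma_1\Gamma_2$, proves (13).
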